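\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\thepart}{\Roman{part}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\CD}{{\sf CD}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\lip}{lip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Ultralimits of pointed $\RCD(K,\infty)$ spaces]{Ultralimits of pointed $\RCD(K,\infty)$ spaces and Gromov compactness without dimension bounds}
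\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Pasqualetto and Schultz identified the limit of a sequence of pointed metric measure spaces with the support of its ultralimit, and deduced a Gromov compactness theorem, under a uniform total boundedness hypothesis. We prove that for $\RCD(K,\infty)$ spaces this hypothesis holds as soon as the support of the ultralimit is non-empty. As a consequence, precompactness of pointed $\RCD(K,\infty)$ spaces is characterised by the measures of the balls centred at the base point alone. No bound on dimension, diameter or total mass is required. We also show that both results fail for $\CD(K,\infty)$ spaces, even for smooth Finsler manifolds. The main tool is a dimension-free estimate of the variance of the heat kernel in terms of its entropy.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

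\part{Introduction}

\section{General overview}

\subsection{Compactness under lower Ricci bounds}
Gromov's precompactness theorem for manifolds with Ricci curvature bounded below \cite{Gromov} rests on the Bishop--Gromov inequality. So does its extension to the $\CD(K,N)$ spaces of Lott--Villani \cite{LV} and Sturm \cite{Sturm} with $N<\infty$. For $N=\infty$ no doubling property is available, and the unit spheres $\mathbb S^n$, $n\to\infty$, show that compactness can fail. Gigli--Mondino--Savar\'e \cite{GMS} introduced the \emph{pointed measured Gromov} (pmG) convergence to handle this case. They proved that it preserves $\CD(K,\infty)$, as well as the Riemannian condition $\RCD(K,\infty)$ of \cite{AGSduke,AGMR}.

To extract a limit, however, one has to verify a general criterion. Besides the bound $\sup_i\mm_i(B(p_i,R))<\infty$ for all $R$, the spaces $(X_i,d_i,\mm_i,p_i)$ must satisfy
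\begin{equation}\label{eq:TB}
\forall R,r,\eps>0\quad\exists M\in\N,\ (x_n^i)_{n=1}^M\subset X_i:\quad
\sup_i\mm_i\big(\bar B(p_i,R)\setminus{\textstyle\bigcup_{n}}B(x^i_n,r)\big)\le\eps.
\end{equation}
This is the hypothesis of the compactness theorem of Pasqualetto--Schultz \cite[Theorem 11.4]{PS}; see also \cite{GMS} and, for probability measures, \cite{GPW}. It amounts to a uniform lower bound on the measure of small balls around \emph{most} points.

\subsection{Ultralimits and their supports}
Building on the work of Elek \cite{Elek}, Pasqualetto and Schultz construct an ultralimit $(X_\omega,d_\omega,\mm_\omega,p_\omega)$ without assuming \eqref{eq:TB}. They show that $\mm_\omega$ is concentrated on its support exactly when \eqref{eq:TB} holds along the ultrafilter $\omega$, and that the spaces then converge to this support. In general, part of the mass may lie on the support while the rest is spread over a non-separable set.

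Warren \cite{Warren} proved that $\CD(K,\infty)$ passes to ultralimits, assuming that the limit measure is Radon. Without such an assumption one can pass to the weaker topology of Gromov's pyramids, which Gigli--Suzuki--Vincini \cite{GSV} have recently represented by extended metric measure spaces. Here we ask instead whether the curvature bound itself can force \eqref{eq:TB}. The closest precedent known to us concerns Gaussian measures on Banach spaces. For these, small ball estimates at the origin give covering estimates, by the theorem of Kuelbs--Li \cite{KL} and Gaussian isoperimetry. Our plan is the following:
\begin{itemize}
\item[1)] We prove that the support of an ultralimit of $\RCD(K,\infty)$ spaces is empty or carries all the mass.
\item[2)] We deduce a compactness criterion that involves only the base point.
\item[3)] We show that neither statement extends to $\CD(K,\infty)$ spaces.
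\end{itemize}

\section{Statement of results}
Except for ultralimits, all metric measure spaces are complete and separable, and their measures are boundedly finite Borel measures with full support. We fix a non-principal ultrafilter $\omega$ on $\N$. Following \cite{PS}, a sequence is \textbf{$\omega$-uniformly boundedly finite} if $\lim_{i\to\omega}\mm_i(B(p_i,R))<\infty$ for all $R$. It is \textbf{asymptotically boundedly $\mm_\omega$-totally bounded} if, in addition, \eqref{eq:TB} holds with $\lim_{i\to\omega}$ in place of $\sup_i$.

\subsection{Ultralimits and compactness}

\begin{theorem}[Zero--one law]\label{thm:UL}
Let $K\in\R$ and let $\big((X_i,d_i,\mm_i,p_i)\big)$ be an $\omega$-uniformly boundedly finite sequence of pointed $\RCD(K,\infty)$ spaces. Then exactly one of the following holds:
\begin{itemize}
\item[\rm i)] $\mm_\omega$ is non-zero and concentrated on $\spt(\mm_\omega)$, and the sequence is asymptotically boundedly $\mm_\omega$-totally bounded.
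\item[\rm ii)] There is $r_0>0$ such that every ball of radius $r_0$ in $X_\omega$ is $\mm_\omega$-null.
\end{itemize}
In particular, if $p_\omega\in\spt(\mm_\omega)$, then the sequence pmG-converges along $\omega$ to $(\spt(\mm_\omega),d_\omega,\mm_\omega,p_\omega)$.
\end{theorem}

\begin{theorem}[Gromov compactness]\label{thm:cpt}
Let $K\in\R$ and let $\big((X_i,d_i,\mm_i,p_i)\big)$ be pointed $\RCD(K,\infty)$ spaces. Then the following are equivalent:
\begin{itemize}
\item[\rm i)] Every subsequence has a further subsequence that pmG-converges to a space whose base point lies in the support of its measure.
\item[\rm ii)] $\sup_i\mm_i(B(p_i,1))<\infty$, and $\inf_i\mm_i(B(p_i,r))>0$ for every $r>0$.
\end{itemize}
Moreover, for every $V>0$ and every function $v\colon(0,1)\to(0,\infty)$, the class of pointed $\RCD(K,\infty)$ spaces with $\mm(B(p,1))\le V$ and $\mm(\bar B(p,r))\ge v(r)$ for all $r\in(0,1)$ is pmG-compact.
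\end{theorem}

By \cite[Theorem 12.2]{PS}, pmG convergence may be replaced here by weak pointed measured Gromov--Hausdorff convergence. In \cite[Remark 11.5]{PS} the lower bound in ii) is imposed \emph{in addition} to \eqref{eq:TB}, to keep the base point in the support. Theorem \ref{thm:cpt} says that for $\RCD(K,\infty)$ spaces \eqref{eq:TB} can then be deleted, however fast $v$ decays at $0$.

Both theorems follow from a quantitative statement. Its only hypothesis on the measure is one doubling inequality, at one point and one scale.

\begin{theorem}[Covering theorem]\label{thm:cover}
There is a universal constant $C_0$ with the following property. Given $K\in\R$, $R\ge r>0$, $A\ge1$ and $\eps>0$, there is $M=M(K,r,R,A,\eps)\in\N$ such that, whenever $(X,d,\mm)$ is $\RCD(K,\infty)$ and $q\in X$ satisfies
\[
\mm(B(q,2r))\le A\,\mm(B(q,r)),
\]
one has $\mm(\bar B(q,R))\le M\,\mm(B(q,r))$, and there are $x_1,\dots,x_M\in\bar B(q,R)$ with
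\[
\mm\big(\bar B(q,R)\setminus{\textstyle\bigcup_{n=1}^M}B(x_n,C_0r)\big)\le\eps\,\mm(B(q,r)).
\]
\end{theorem}

The covering radius is optimal up to the value of $C_0$; see Remark \ref{rmk:gauss}.

\subsection{The non-Riemannian case}
Gromov's theorem holds in all $\CD(K,N)$ spaces with $N<\infty$. One may therefore expect the results above to hold in all $\CD(K,\infty)$ spaces. They do not.

\begin{theorem}\label{thm:CD}
For every $K\in\R$ there is a sequence of pointed, complete, smooth, reversible Finsler manifolds with smooth probability measures which satisfy $\CD(K,\infty)$ and condition {\rm ii)} of Theorem \ref{thm:cpt}, but which has no pmG-convergent subsequence. For this sequence $p_\omega\in\spt(\mm_\omega)$, while $\mm_\omega$ is not concentrated on $\spt(\mm_\omega)$.
\end{theorem}

\subsection{Variance and entropy of the heat flow}
Let $e_t(x)$ be the entropy of the heat kernel measure $H_t\delta_x$. For small $T$, the evolution variational inequality bounds $\int_0^Te_t(x)\d t$ by a multiple of $r^2$ when $x\in B(q,r)$. Lemma \ref{lem:transfer} carries this bound, on average, to the rest of the space. The difficulty is to deduce that $H_T\delta_x$ has small variance. With $t_k=2^{-k}T$, the usual transport estimates and the triangle inequality lead to $\sum_k(t_ke_{t_k})^{1/2}$, whereas only $\sum_kt_ke_{t_k}$ is under control. Proposition \ref{prop:var} shows that the second sum suffices. For $K=0$ and $\mm\in\mathscr P_2(X)$, this determines the mean square displacement of the heat flow up to a universal factor (Corollary \ref{cor:disp}).

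Several earlier ideas enter the proofs. Lemma \ref{lem:key} adapts to mixtures the Hamilton--Jacobi proof by Bobkov--Gentil--Ledoux \cite{BoGL} of the Otto--Villani theorem \cite{OV}, combined with Kuwada's duality argument \cite{Kuwada}. Step-by-step coupling of Markov chains goes back to Marton \cite{Marton}; see also \cite{DGW}. We use the variance of a measure in the sense of Bamler \cite{Bamler}, whose bounds for it depend on the dimension. The spaces in Theorem \ref{thm:CD} have a collapsed end and a non-collapsed end, a shape suggested by the examples of Magnabosco \cite{Mag}.

\part{Preliminaries}

\section{Entropy and information}
We write $\Ent(\mu|\nu)$ for the relative entropy, $\Ent(\mu):=\Ent(\mu|\mm)$, and $\Var(\mu):=\iint d^2\d\mu\d\mu$. For random variables $Y,Z$ with values in Polish spaces and a $\sigma$-algebra $\G$, the conditional mutual information is
\[
I(Y;Z\,|\,\G):=\E\Ent\big({\rm law}(Y|\G\vee\sigma(Z))\,\big|\,{\rm law}(Y|\G)\big).
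\]
We use the chain rule and the data processing inequality for $I$ freely; see \cite{Gray}. For probability measures $\pi,\pi'$ and a measurable set $S$ with $\pi'(S)\le\eta<1$, data processing gives
\begin{equation}\label{eq:entineq}
\pi(S)\log(1/\eta)\le\Ent(\pi|\pi')+\log2.
\end{equation}

For $f$ bounded and Lipschitz put $Q_0f:=f$ and $Q_\tau f(x):=\inf_y\{f(y)+d^2(x,y)/(2\tau)\}$. The function $(\tau,x)\mapsto Q_\tau f(x)$ is bounded and Lipschitz. By \cite[Section 3]{AGSinv}, its right derivative in $\tau$ exists for all $\tau>0$ and all $x$, and
\begin{equation}\label{eq:HJ}
\partial^+_\tau Q_\tau f+\tfrac12\lip(Q_\tau f)^2\le0,
\end{equation}
where $\lip$ is the slope. Kantorovich duality reads $\frac12W_2^2(\mu,\nu)=\sup_f\{\int Q_1f\d\mu-\int f\d\nu\}$.

\section{The heat flow on \texorpdfstring{$\RCD$}{RCD} spaces}\label{s:heat}
A space is $\CD(K,\infty)$ if any two measures in $\mathscr P_2(X)$ with finite entropy are joined by a $W_2$-geodesic along which $\Ent$ is $K$-convex. It is $\RCD(K,\infty)$ if, moreover, its Cheeger energy is quadratic. In that case the squared minimal weak upper gradient $|Df|^2$ is $\mm$-a.e.\ a quadratic form in $f$ and obeys the usual chain rule. For Lipschitz $f$ one has $|Df|\le\lip f$ $\mm$-a.e.

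After multiplying the distance by a constant depending only on $K$, an $\RCD(K,\infty)$ space is $\RCD(-1,\infty)$. \emph{In this section and in Part \ref{part:var}, $(X,d,\mm)$ is $\RCD(-1,\infty)$.} We recall the following facts from \cite{AGSduke,AGMR,AGSbe}.
\begin{itemize}
\item[(H1)] $X$ is a length space. The heat flow is a continuous semigroup $(H_t)$ on $(\mathscr P_2(X),W_2)$ with $H_t\mu=\int H_t\delta_x\d\mu(x)$ and $W_2(H_t\mu,H_t\nu)\le e^tW_2(\mu,\nu)$. If $\Ent(\nu)<\infty$, then
\begin{equation}\label{eq:EVI}
\frac{e^{-t}}2W_2^2(H_t\mu,\nu)+\int_0^te^{-s}\big(\Ent(H_s\mu)-\Ent(\nu)\big)\d s\le\frac12W_2^2(\mu,\nu).
\end{equation}
On $\RCD(0,\infty)$ spaces the same holds without the exponential factors.
\item[(H2)] The function $t\mapsto\Ent(H_t\mu)$ is non-increasing, and it is finite and locally Lipschitz on $(0,\infty)$. The function $t\mapsto-e^{-2t}\partial_t^+\Ent(H_t\mu)$ is non-increasing; see \cite{MS}.
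\item[(H3)] The formula $P_tf(x):=\int f\d H_t\delta_x$ gives a version of the symmetric heat semigroup on $L^2(\mm)$. For $t>0$ and $f$ bounded and Borel, $P_tf$ is Lipschitz with constant at most $c_t\sup|f|$. Thus $x\mapsto H_t\delta_x$ is continuous in total variation.
\item[(H4)] For $f$ bounded and Lipschitz, $\lip(P_tf)\le e^tP_t|Df|$ everywhere.
\end{itemize}
Property (H4) is due to Savar\'e \cite{Savare}. To pass from boundedly supported $f$ to general $f$, integrate the estimate along curves, remove a cut-off, and use the continuity of $P_t|Df|$.

We need the local logarithmic Sobolev inequality: if $\rho$ is bounded and Lipschitz with $\inf\rho>0$, then
\begin{equation}\label{eq:LSI}
P_t(\rho\log\rho)-P_t\rho\,\log P_t\rho\le te^{2t}P_t\big(|D\rho|^2/\rho\big)\quad\text{everywhere}.
\end{equation}
The classical proof \cite[Section 5.5]{BGL} applies. If $\rho$ is constant outside a bounded set, the left side equals $\int_0^tP_{t-s}(|DP_s\rho|^2/P_s\rho)\d s$ $\mm$-a.e. By (H4) and the Cauchy--Schwarz inequality, $|DP_s\rho|^2\le e^{2s}P_s\rho\,P_s(|D\rho|^2/\rho)$. This gives \eqref{eq:LSI} a.e., hence everywhere by (H3). A cut-off gives the general case.

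The next lemma is a form of Sturm's volume growth estimate \cite{Sturm}.

\begin{lemma}\label{lem:growth}
Suppose $\mm(B(q,r))=1$ and $\mm(B(q,2r))\le A$. Then $\mm(B(q,s))\le A^{4s/r}e^{2s^2}$ for $s\ge r$, and there is $Z=Z(r,A)\ge1$ such that
\begin{equation}\label{eq:entlow}
\Ent(\mu)\ge-\log Z-3\int d^2(q,\cdot)\d\mu,\quad\text{ for every }\mu\in\mathscr P_2(X).
\end{equation}
\end{lemma}
\begin{proof}
Join the normalised restrictions of $\mm$ to $B(q,r)$ and $B(q,s)$ by a geodesic $(\mu_\theta)$ given by the $\CD$ condition. For $\theta=r/(4s)$ the measure $\mu_\theta$ is concentrated on $B(q,2r)$. Hence
\[
-\log A\le\Ent(\mu_\theta)\le-\theta\log\mm(B(q,s))+2\theta s^2,
\]
which is the first claim. It follows that $\int e^{-3d^2(q,\cdot)}\d\mm\le Z(r,A)$, and Jensen's inequality gives \eqref{eq:entlow}.
\end{proof}

Put $e_t(x):=\Ent(H_t\delta_x)$ for $t>0$. By (H1), (H2) and \eqref{eq:entlow}, the Borel function $|e_t|$ grows at most quadratically. Let $(B_t)$ be the Markov process with transition kernels $H_t\delta_x$ and initial law $\nu\in\mathscr P_2(X)$; only its finite-dimensional distributions will matter. The chain rule for the entropy gives
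\begin{equation}\label{eq:info}
I(B_0;B_t)=\int e_t\d\nu-\Ent(H_t\nu),\qquad
I(B_s;B_{s+t}\,|\,B_0)=\int e_t\d H_s\nu-\int e_{s+t}\d\nu.
\end{equation}

\section{Ultralimits and pmG convergence}\label{s:UL}
Pointed spaces converge in the pmG sense if they embed isometrically, together with the limit, in one complete separable space where the base points converge and the measures converge against bounded continuous functions with bounded support. In this case
\begin{equation}\label{eq:port}
\mm_\infty(B(p_\infty,r))\le\liminf_i\mm_i(B(p_i,r)),\qquad
\limsup_i\mm_i(\bar B(p_i,r))\le\mm_\infty(\bar B(p_\infty,r)).
\end{equation}

Consider an $\omega$-uniformly boundedly finite sequence. The points of $X_\omega$ are the classes $[[x_i]]$ of sequences at bounded distance from $(p_i)$, with $d_\omega([[x_i]],[[y_i]])=\lim_{i\to\omega}d_i(x_i,y_i)$. The measure $\mm_\omega$ is the image of the Loeb measure, restricted to the $\sigma$-algebra generated by the balls \cite[Section 7]{PS}. Its support consists of the points all of whose balls have positive measure. Two properties are immediate from the construction.
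\begin{itemize}
\item[(U1)] Let $E\subset X_\omega$ be measurable and let $A_i\subset B(p_i,R)$ be Borel. If every representative $(x_i)$ of every point of $E$ has $x_i\in A_i$ for $\omega$-a.e.\ $i$, then $\mm_\omega(E)\le\lim_{i\to\omega}\mm_i(A_i)$.
\item[(U2)] $\lim_{i\to\omega}\mm_i(B(x_i,r))\le\mm_\omega(B([[x_i]],2r))$.
\end{itemize}

\begin{theorem}[{\cite[Theorems 8.3, 11.1, 11.4, 12.2]{PS}}]\label{thm:PS}
For an $\omega$-uniformly boundedly finite sequence, $\mm_\omega$ is concentrated on its support if and only if the sequence is asymptotically boundedly $\mm_\omega$-totally bounded. If this holds and $p_\omega\in\spt(\mm_\omega)$, the sequence pmG-converges along $\omega$ to $(\spt(\mm_\omega),d_\omega,\mm_\omega,p_\omega)$.

A sequence is pmG-precompact, allowing limits whose base point is outside the support, if and only if $\sup_i\mm_i(B(p_i,R))<\infty$ for all $R$ and \eqref{eq:TB} holds.
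\end{theorem}

\part{Variance and entropy of the heat flow}\label{part:var}

\section{A transport inequality for mixtures}
For a single measure $\sigma$, Talagrand's inequality and (H1) bound $W_2(\sigma,H_t\delta_y)$ by the sum of a distance term and an entropy term. If $\sigma$ is random with mean $H_t\delta_x$, the two terms add as if they were orthogonal.

\begin{lemma}\label{lem:key}
Let $x,y\in X$ and $t>0$. Let $\sigma$ be a random probability measure on $X$ with $\E\sigma=H_t\delta_x$. Then
\[
\E\,W_2^2(\sigma,H_t\delta_y)\le e^{2t}\Big(d^2(x,y)+4t\,\E\Ent(\sigma|H_t\delta_x)\Big).
\]
\end{lemma}
\begin{proof}
\textsc{Step 1.} Condition $\sigma$ on an increasing sequence of finite $\sigma$-algebras that generate it. The resulting random measures have the same mean and no larger expected entropy, and they converge weakly to $\sigma$ almost surely. By the lower semicontinuity of $W_2$ and Fatou's lemma, we may therefore assume that $\sigma$ takes finitely many values $\sigma_1,\dots,\sigma_N$, with probabilities $\alpha_j>0$.

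Fix $\ell>d(x,y)$ and an $\ell$-Lipschitz curve $\gamma\colon[0,1]\to X$ from $y$ to $x$. Put $\nu_\tau:=H_t\delta_{\gamma_\tau}\ll\mm$ and $\lambda:=1/(2te^{2t})$. Fix bounded Lipschitz functions $f_1,\dots,f_N$. For $\tau\in(0,1]$ and $a\in\R^N$ define
\[
\beta:=\lambda\tau,\qquad g_j:=Q_\tau f_j-a_j,\qquad
b=b_{\tau,a}:=\frac1\beta\log\sum_j\alpha_je^{\beta g_j},\qquad\rho_j:=e^{\beta(g_j-b)},
\]
so that $\sum_j\alpha_j\rho_j=1$. Set
\[
\Psi(\tau,a):=\int b_{\tau,a}\d\nu_\tau+\sum_j\alpha_ja_j,\qquad\psi(\tau):=\inf_a\Psi(\tau,a).
\]
The function $\Psi(\tau,\cdot)$ is unchanged when the same constant is added to all $a_j$. It is bounded below by $\sum_j\alpha_j(a_j-\min_ka_k)$ minus a constant. Hence the infimum is attained. At a minimiser, differentiation in $a_j$ gives
\begin{equation}\label{eq:norm}
\int\rho_j\d\nu_\tau=1,\quad\text{ for every }j.
\end{equation}
A direct computation gives
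\begin{equation}\label{eq:db}
\partial_\tau^+b=\frac{\lambda}{\beta^2}\sum_j\alpha_j\rho_j\log\rho_j+\sum_j\alpha_j\rho_j\,\partial_\tau^+Q_\tau f_j.
\end{equation}
The first sum lies between $0$ and $\max_j\log(1/\alpha_j)$. Thus, for $\tau$ bounded away from $0$, the function $b$ is Lipschitz in $\tau$ and in space, uniformly in $a$. Since $\tau\mapsto\nu_\tau$ is $W_2$-Lipschitz, $\psi$ is locally Lipschitz on $(0,1]$. Taking $a=0$, we also obtain
\begin{equation}\label{eq:psi0}
\limsup_{\tau\searrow0}\psi(\tau)\le\sum_j\alpha_j\int f_j\d\nu_0.
\end{equation}

\textsc{Step 2.} We claim that $\psi'\le\frac12e^{2t}\ell^2$ a.e. Fix a point of differentiability $\tau\in(0,1)$ and a minimiser $a$ at $\tau$. For small $h>0$,
\[
\psi(\tau+h)-\psi(\tau)\le\int(b_{\tau+h,a}-b)\d\nu_{\tau+h}+P_tb(\gamma_{\tau+h})-P_tb(\gamma_\tau).
\]
The difference quotients of $b$ are bounded and converge pointwise, and $\nu_{\tau+h}\to\nu_\tau$ in total variation by (H3). Using (H4) for the last two terms, we get
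\begin{equation}\label{eq:psi'}
\psi'(\tau)\le\int\partial_\tau^+b\d\nu_\tau+e^t\ell\int|Db|\d\nu_\tau.
\end{equation}
By \eqref{eq:norm} and \eqref{eq:LSI},
\[
\frac\lambda{\beta^2}\int\rho_j\log\rho_j\d\nu_\tau\le\frac12\int\rho_j|D(g_j-b)|^2\d\nu_\tau.
\]
The chain rule gives $\nabla b=\sum_j\alpha_j\rho_j\nabla g_j$. Since $|D\cdot|^2$ is a quadratic form,
\[
\sum_j\alpha_j\rho_j|D(g_j-b)|^2=\sum_j\alpha_j\rho_j|Dg_j|^2-|Db|^2\quad\mm\text{-a.e.}
\]
Inserting these two relations and \eqref{eq:HJ} in \eqref{eq:db} yields $\int\partial^+_\tau b\d\nu_\tau\le-\frac12\int|Db|^2\d\nu_\tau$. The claim now follows from \eqref{eq:psi'} and Young's inequality.

\textsc{Step 3.} Let $u_j$ be the density of $\sigma_j$ with respect to $\nu_1=H_t\delta_x$, so that $\sum_j\alpha_ju_j=1$. For $\tau=1$ and any $a$, Jensen's inequality in the index $j$ gives
\[
\sum_j\alpha_ju_jg_j\le b+\frac1\lambda\sum_j\alpha_ju_j\log u_j.
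\]
Integrate against $\nu_1$ and minimise over $a$. By \eqref{eq:psi0} and Step 2,
\[
\sum_j\alpha_j\Big(\int Q_1f_j\d\sigma_j-\int f_j\d\nu_0\Big)\le\frac12e^{2t}\ell^2+2te^{2t}\sum_j\alpha_j\Ent(\sigma_j|\nu_1).
\]
Take the supremum over $f_1,\dots,f_N$ and let $\ell\searrow d(x,y)$.
\end{proof}

\section{The variance estimate}

\begin{proposition}\label{prop:var}
There is a universal constant $C$ such that the following holds. Let $\nu\in\mathscr P_2(X)$, $T\in(0,1]$ and $a\in\R$. Let $\Phi\colon(0,2T]\to[0,\infty)$ be non-increasing, and suppose that
\begin{equation}\label{eq:hyp}
a\le\int e_t\d H_s\nu\le a+\Phi(t),\quad\text{ for every }s\in[0,T]\text{ and }t\in(0,2T].
\end{equation}
Then
\[
\int\Var(H_T\delta_x)\d\nu(x)\le C\int_0^T\Phi(t)\d t.
\]
\end{proposition}

The idea is to sample the process just before and just after time $T$. We then modify the earlier samples until, given the starting point, they are independent of the later ones. Each round of modification acts on all scales simultaneously, so that Lemma \ref{lem:key} applies. The costs of the rounds form a geometric series.

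\begin{proof}
Let $(B_t)$ have initial law $\nu$. Fix $L\ge1$, put $t_k:=2^{-k}T$, and set
\[
w_k:=B_{T-t_k}\quad(0\le k\le L),\qquad z_l:=B_{T+t_l}\quad(0\le l\le2L).
\]
For $l<0$ let $z_l$ be constant. Define
\[
\F_l:=\sigma(B_0,z_{\le l}),\qquad i(k,l):=I(w_k;z_l\,|\,\F_{l-1}),\quad1\le k\le L.
\]
Note that $w_0=B_0$, and that the law of $w_k$ given $w_{<k}$ is $H_{t_k}\delta_{w_{k-1}}$.

\textsc{Step 1.} We claim that $i(k,l)=0$ for $l<0$, and that
\begin{equation}\label{eq:ikl}
i(k,l)\le\Phi(t_l)\quad(0\le l\le k),\qquad i(k,l)\le2e^2\,2^{k-l}\,\Phi(t_{k+1})\quad(l>k).
\end{equation}
The case $l<0$ is trivial. Write $G(t):=\int e_t\d H_{T-t_k}\nu$. Among $z_0,\dots,z_l$, the variable $z_l$ is the earliest in time. Hence the Markov property and \eqref{eq:info} give
\[
I(w_k;z_{\le l}\,|\,B_0)=I(w_k;z_l\,|\,B_0)=G(t_k+t_l)-\int e_{T+t_l}\d\nu,\qquad l\ge0.
\]
For $l=0$ this is at most $\Phi(t_0)$ by \eqref{eq:hyp}. For $l\ge1$, the chain rule and the monotonicity of $t\mapsto e_t$ give
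\[
i(k,l)\le G(t_k+t_l)-G(t_k+2t_l).
\]
By \eqref{eq:hyp} this is at most $\Phi(t_l)$. If $l>k$, then $[t_k+t_l,t_k+2t_l]\subset[t_k,2t_k]$. By (H2), the rate of decrease of $t\mapsto e_t(x)$ at any point of this interval is at most $e^2$ times its rate of decrease at any point of $[t_k/2,t_k]$. Therefore
\[
i(k,l)\le e^2t_l\,\frac{G(t_k/2)-G(t_k)}{t_k/2}\le2e^2\,2^{k-l}\,\Phi(t_{k+1}),
\]
and \eqref{eq:ikl} is proved. Put $S:=\sum_{l\ge0}t_l\Phi(t_l)\le2\int_0^T\Phi\d t$. Since $t_k=2^jt_{k+j}$, \eqref{eq:ikl} implies
\begin{equation}\label{eq:diag}
\sum_{k=1}^Lt_k\,i(k,k+j)\le4e^2\,2^{-|j|}S,\quad\text{ for }-L\le j\le L.
\end{equation}

\textsc{Step 2.} Enlarge the probability space by uniform random variables $\xi=(\xi^j_k)$, independent of each other and of $B$. For $j=-L-1,\dots,L$ we construct chains $w^j=(w^j_0,\dots,w^j_L)$ with $w^j_0=B_0$ and $w^{-L-1}=w$, such that for $1\le k\le L$:
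\begin{itemize}
\item[(a)] the law of $w^j_k$ given $\F_{k+j}\vee\sigma(w^j_{<k})$ is $H_{t_k}\delta_{w^j_{k-1}}$;
\item[(b)] if $j\ge-L$, then $w^j_k$ is a Borel function of $(w^{j-1}_{\le k},z_{\le k+j},\xi^j_{\le k})$.
\end{itemize}
Property (a) holds for $j=-L-1$, because then $\F_{k+j}=\sigma(B_0)$. Suppose that $w^{j-1}$ and $w^j_{<k}$ have been constructed. Put $l:=k+j$ and
\[
\G:=\F_{l-1}\vee\sigma(w^{j-1}_{<k},w^j_{<k}),\qquad\G':=\G\vee\sigma(z_l),\qquad\kappa:={\rm law}(w^{j-1}_k|\G').
\]
Choose measurably an optimal plan between $\kappa$ and $H_{t_k}\delta_{w^j_{k-1}}$; see \cite[Corollary 5.22]{Villani}. Disintegrate it with respect to its first marginal, and use $\xi^j_k$ to sample $w^j_k$, so that this plan is the law of $(w^{j-1}_k,w^j_k)$ given $\G'$. Then (a) and (b) hold for $(j,k)$.

\textsc{Step 3.} We estimate $D_k:=\E\,d^2(w^{j-1}_k,w^j_k)$, keeping the notation of Step 2. By (b), $w^j_{<k}$ is a function of $(w^{j-1}_{<k},z_{\le l-1},\xi^j_{<k})$, and $\xi^j$ is independent of $(w^{j-1},z)$. Thus (a) for $j-1$ gives
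\[
\E[\kappa\,|\,\G]={\rm law}(w^{j-1}_k|\G)=H_{t_k}\delta_{w^{j-1}_{k-1}}.
\]
We may therefore apply Lemma \ref{lem:key} conditionally on $\G$. It yields
\begin{equation}\label{eq:rec}
D_k\le e^{2t_k}\big(D_{k-1}+4t_k\,I(w^{j-1}_k;z_l\,|\,\G)\big).
\end{equation}
Iterating (b), we see that $(w^{j-1}_{\le k},w^j_{<k})$ is a function of $(w_{\le k},z_{\le l-1},\xi)$. The chain rule and data processing give
\[
I(w^{j-1}_k;z_l\,|\,\G)\le I\big((w^{j-1}_{\le k},w^j_{<k});z_l\,\big|\,\F_{l-1}\big)
\le I\big((w_{\le k},\xi);z_l\,\big|\,\F_{l-1}\big)=i(k,l).
\]
The last equality holds because $\xi$ is independent of $B$, and $w_{<k}$ is independent of $z$ given $w_k$. Since $D_0=0$ and $\sum_{k\ge1}t_k\le1$, \eqref{eq:rec} and \eqref{eq:diag} imply
\[
\E\,d^2(w^{j-1}_L,w^j_L)\le4e^2\sum_{k=1}^Lt_k\,i(k,k+j)\le16e^4\,2^{-|j|}S.
\]
As $\sum_{j\in\mathbb Z}2^{-|j|/2}<6$, Minkowski's inequality gives
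\begin{equation}\label{eq:total}
\big(\E\,d^2(w_L,w^L_L)\big)^{1/2}\le24e^2\sqrt S.
\end{equation}

\textsc{Step 4.} By (a) with $j=L$, conditionally on $\F_L$ the chain $w^L$ is a Markov chain started at $B_0$ with kernels $H_{t_k}$. Hence, given $B_0$, the points $w^L_L$ and $z_L$ are independent, with laws $H_{T-t_L}\delta_{B_0}$ and $H_{T+t_L}\delta_{B_0}$. By Fatou's lemma,
\[
\int\Var(H_T\delta_x)\d\nu(x)\le\liminf_{L\to\infty}\E\,d^2(w^L_L,z_L).
\]
Finally, $\E\,d^2(w_L,z_L)=\int W_2^2(\delta_y,H_{2t_L}\delta_y)\d H_{T-t_L}\nu(y)$ tends to $0$. Indeed, the functions $y\mapsto W_2(\delta_y,H_{2t_L}\delta_y)$ are equi-Lipschitz and tend to $0$ pointwise, while $H_{T-t_L}\nu\to H_T\nu$ in $W_2$. Together with \eqref{eq:total}, this proves the statement.
\end{proof}

The following consequence is not needed later, but it shows that the estimate has the correct order.

\begin{corollary}\label{cor:disp}
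Let $(X,d,\mm)$ be $\RCD(0,\infty)$ with $\mm\in\mathscr P_2(X)$, and put $\mathcal I(t):=\int e_t\d\mm$. Then for every $T>0$,
\[
2\int_0^T\big(\mathcal I(t)-\mathcal I(T)\big)\d t\le\int W_2^2(\delta_x,H_T\delta_x)\d\mm(x)\le C\int_0^T\big(\mathcal I(t)-\mathcal I(T)\big)\d t.
\]
\end{corollary}
\begin{proof}
For the first inequality, apply the $K=0$ form of \eqref{eq:EVI} to $\delta_x$ and $H_T\delta_x$, and integrate in $x$. For the second, rescale so that $T=2$. By the symmetry of the heat semigroup, the middle term equals $\int\Var(H_1\delta_x)\d\mm(x)$. Apply Proposition \ref{prop:var} at time $1$, with $\nu=\mm$, $a=\mathcal I(2)$ and $\Phi=\mathcal I-\mathcal I(2)$.
\end{proof}

\section{Comparison of entropies in different regions}
The next lemma says that the averaged small-time entropy of the heat kernel hardly depends on the region over which the average is taken.

\begin{lemma}\label{lem:transfer}
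Let $\mu_0,\mu_1\in\mathscr P_2(X)$ and $t\in(0,1]$. Put
\[
D:=W_2(\mu_0,\mu_1),\qquad\theta:=W_2(\mu_0,H_t\mu_0)+W_2(\mu_1,H_{2t}\mu_1).
\]
Then
\[
\int e_{2t}\d\mu_1\le\int e_t\d\mu_0+8D^2+\frac{2D\theta}t.
\]
\end{lemma}
\begin{proof}
Apply \eqref{eq:EVI} with $\mu=H_t\delta_y$ and $\nu=H_t\delta_x$. By (H1) and (H2),
\[
(1-e^{-t})\big(e_{2t}(y)-e_t(x)\big)\le\frac{e^{2t}}2d^2(x,y)-\frac{e^{-t}}2W_2^2(H_t\delta_x,H_{2t}\delta_y).
\]
Integrate against an optimal plan $\pi$ between $\mu_0$ and $\mu_1$. The convexity of $W_2^2$ and the triangle inequality give
\[
\int W_2^2(H_t\delta_x,H_{2t}\delta_y)\d\pi\ge W_2^2(H_t\mu_0,H_{2t}\mu_1)\ge D^2-2D\theta.
\]
The integral of the right side is thus at most $\frac12(e^{2t}-e^{-t})D^2+D\theta$. To conclude, use $e^{2t}-e^{-t}\le8t$ and $1-e^{-t}\ge t/2$.
\end{proof}

\part{Ultralimits and compactness}

\section{The covering theorem}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
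After rescaling, we may assume that $K=-1$ and $\mm(B(q,r))=1$. The letter $\Lambda$ denotes positive constants that depend only on $r,R,A,\eps$. Lemma \ref{lem:growth} gives $\mm(\bar B(q,R))\le\Lambda$, which is the first assertion.

Let $\nu_0$ be the restriction of $\mm$ to $B(q,r)$, so that $\Ent(\nu_0)=0$. Fix a Borel set $E\subset\bar B(q,R)$ with $\mm(E)\ge\eps$, and let $\nu$ be the normalised restriction of $\mm$ to $E$. Then $\Ent(\nu)\le\log(1/\eps)$. We shall cover a quarter of $E$ by at most $\Lambda$ balls whose radius is a universal multiple of $r$.

\textsc{Step 1.} Let $\mu$ be any probability measure on $\bar B(q,R)$, and put $u(t):=W_2^2(H_t\mu,\nu_0)$. By \eqref{eq:EVI} and \eqref{eq:entlow},
\[
\tfrac12e^{-t}u(t)\le2R^2+\int_0^te^{-s}\big(\log Z+6r^2+6u(s)\big)\d s.
\]
Gronwall's lemma and \eqref{eq:entlow} provide $\Lambda_0=\Lambda_0(r,R,A)>0$ such that
\begin{equation}\label{eq:apriori}
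W_2(H_t\mu,\nu_0)\le\Lambda_0,\qquad\Ent(H_t\mu)\ge-\Lambda_0,\quad\text{ for every }t\in[0,3].
\end{equation}
Applying \eqref{eq:EVI} with two equal measures, we then obtain
\begin{equation}\label{eq:holder}
W_2(\nu_0,H_t\nu_0)+W_2(H_s\nu,H_{s+t}\nu)\le\Lambda\sqrt t,\quad\text{ for }s\in[0,1],\ t\in[0,2].
\end{equation}

\textsc{Step 2.} The function $\varphi(t):=\Lambda_0+\int e_t\d\nu_0$ is non-negative and non-increasing on $(0,1]$. For $x\in B(q,r)$, \eqref{eq:EVI} gives $\int_0^Te^{-t}e_t(x)\d t\le\frac12W_2^2(\delta_x,\nu_0)\le2r^2$. Consequently
\begin{equation}\label{eq:phi}
\int_0^T\varphi(t)\d t\le6r^2+3\Lambda_0T,\quad\text{ for every }T\in(0,1].
\end{equation}
Let $s\in[0,1]$ and $t\in(0,2]$. By \eqref{eq:info} and \eqref{eq:apriori}, $\int e_t\d H_s\nu\ge\Ent(H_{s+t}\nu)\ge-\Lambda_0$. Now apply Lemma \ref{lem:transfer} at time $t/2$ to $\nu_0$ and $H_s\nu$. By \eqref{eq:apriori} and \eqref{eq:holder}, we get
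\[
-\Lambda_0\le\int e_t\d H_s\nu\le-\Lambda_0+\Phi(t),\qquad\Phi(t):=\varphi(t/2)+\frac{\Lambda}{\sqrt t}.
\]
By \eqref{eq:phi}, $\int_0^T\Phi\d t\le12r^2+\Lambda\sqrt T$. Fix $T\in(0,1]$, depending only on $r,R,A,\eps$, such that
\begin{equation}\label{eq:T}
\int_0^T\Phi(t)\d t\le13r^2,\qquad W_2(\nu,H_T\nu)\le r.
\end{equation}
Proposition \ref{prop:var} gives a \emph{universal} $C_1\ge1$ such that
\begin{equation}\label{eq:smallvar}
\int\Var(H_T\delta_x)\d\nu(x)\le C_1^2r^2.
\end{equation}

\textsc{Step 3.} Let $B_0$ have law $\nu$. Given $B_0$, let $Y,Y'$ be independent with law $H_T\delta_{B_0}$. Denote by $\pi$ the law of $(Y,Y')$; both its marginals equal $\mu:=H_T\nu$. By \eqref{eq:info} and Step 2,
\[
\Ent(\pi|\mu\otimes\mu)=I(Y;Y')\le I(B_0;Y)\le\Phi(T)\le13r^2/T.
\]
Put $\ell:=2C_1r$, and define $\eta$ by $\log(1/\eta)=4(13r^2/T+\log2)$. Consider the Borel sets
\[
N:=\big\{y\in X:\mu(\bar B(y,\ell))\le\eta\big\},\qquad S:=\big\{(y,y')\in N\times X:d(y,y')\le\ell\big\}.
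\]
Since $(\mu\otimes\mu)(S)\le\eta$, \eqref{eq:entineq} gives $\pi(S)\le1/4$. By \eqref{eq:smallvar}, $\pi(\{d>\ell\})\le1/4$. Hence $\mu(N)\le1/2$.

A subset of $X\setminus N$ with mutual distances larger than $2\ell$ has at most $1/\eta$ points. Choose a maximal one, $\{y_n\}$. The balls $\bar B(y_n,2\ell)$ cover $X\setminus N$. By \eqref{eq:T}, an optimal plan between $\mu$ and $\nu$ moves a mass of at most $1/4$ farther than $2r\le\ell$. Therefore
\[
\nu\big({\textstyle\bigcup_n}B(y_n,4\ell)\big)\ge\tfrac12-\tfrac14=\tfrac14.
\]

\textsc{Step 4.} Start with $E=\bar B(q,R)$, remove the balls found in Step 3, and repeat as long as the remaining set has measure at least $\eps$. Each repetition multiplies the remaining measure by at most $3/4$, so the procedure stops after at most $\Lambda$ repetitions. Discard the balls that miss $\bar B(q,R)$. Replace each of the others by a ball of twice the radius that contains it and is centred in $\bar B(q,R)$. This proves the theorem with $C_0:=16C_1$.
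\end{proof}

\begin{remark}\label{rmk:gauss}
The space $\R^n$ with the centred Gaussian measure of covariance $n^{-1}{\rm Id}$ is $\RCD(0,\infty)$. As $n\to\infty$, the measure of $B(0,r)$ tends to $1$ for every $r>1$, while the measure of balls of a fixed radius less than $1$ tends to $0$ uniformly. Hence Theorem \ref{thm:cover} fails for $C_0<1$. This sequence also realises case ii) of Theorem \ref{thm:UL} with $\mm_\omega\ne0$.
\end{remark}

\section{Concentration on the support and Gromov compactness}

\begin{proof}[Proof of Theorem \ref{thm:UL}]
In case ii) the support is empty, so i) and ii) exclude each other. Suppose that ii) fails, and fix $R,r,\eps>0$. There is $q=[[q_i]]\in X_\omega$ with $\mm_\omega(B(q,r))>0$. By (U1) and $\omega$-uniform bounded finiteness, there are $v,V>0$ and $R'\ge r$ such that, for $\omega$-a.e.\ $i$,
\[
v\le\mm_i(B(q_i,r))\le\mm_i(B(q_i,2r))\le V,\qquad\bar B(p_i,R)\subset\bar B(q_i,R').
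\]
Let $M:=M(K,r,R',V/v,\eps/V)$. For these $i$, Theorem \ref{thm:cover} provides $x^i_1,\dots,x^i_M\in X_i$ with
\[
\mm_i\big(\bar B(p_i,R)\setminus{\textstyle\bigcup_{n=1}^M}B(x^i_n,C_0r)\big)\le\eps.
\]
Since $r$ is arbitrary and $C_0$ is universal, the sequence is asymptotically boundedly $\mm_\omega$-totally bounded. The remaining assertions follow from Theorem \ref{thm:PS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cpt}]
${\rm i)}\Longrightarrow{\rm ii)}$. Every ball in every $X_i$ has finite, positive measure. If ii) failed, then along a subsequence either $\mm_i(B(p_i,1))\to\infty$, or $\mm_i(B(p_i,r))\to0$ for some $r$. By \eqref{eq:port}, both possibilities contradict i).

${\rm ii)}\Longrightarrow{\rm i)}$. Let $V:=\sup_i\mm_i(B(p_i,1))$. For each $r\le1/2$, apply Theorem \ref{thm:cover} with $q=p_i$, $A=V/\inf_i\mm_i(B(p_i,r))$, and $\eps/V$ in place of $\eps$. We obtain \eqref{eq:TB}, as well as $\sup_i\mm_i(B(p_i,R))<\infty$ for all $R$. By Theorem \ref{thm:PS} the sequence is precompact. By \eqref{eq:port}, the base point of any limit lies in the support.

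Finally, every sequence in the class defined by $V$ and $v$ satisfies ii). This class is closed, by \eqref{eq:port} and the pmG-stability of $\RCD(K,\infty)$ \cite{GMS}.
\end{proof}

\part{The non-Riemannian case}

\section{A Finsler counterexample}
We refer to \cite{OhtaBook} for Finsler geometry. Let $(Y,F)$ be a Finsler manifold with a smooth positive measure $\mm$. Let $v$ be a unit vector and $\gamma$ the geodesic with $\dot\gamma(0)=v$. Along $\gamma$ we have the fundamental tensor $g=g_{\dot\gamma}$, a covariant derivative $\mathsf D$ compatible with $g$, and the curvature operator $\mathsf R$. Jacobi fields satisfy $\mathsf D^2J+\mathsf RJ=0$. Writing $\mm=e^{-U}{\rm vol}_g$ along $\gamma$, one defines
\[
{\rm Ric}_\infty(v):=\operatorname{tr}\mathsf R(0)+\ddot U(0).
\]
By Ohta's theorem \cite[Theorem 1.2]{Ohta}, a complete connected Finsler manifold is $\CD(K,\infty)$ if and only if ${\rm Ric}_\infty(v)\ge K$ for all unit vectors $v$.

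\begin{proof}[Proof of Theorem \ref{thm:CD}]
By scaling, it suffices to treat $K=1$.

\textsc{Step 1.} Fix smooth functions $f,\psi\colon\R\to[0,\infty)$ such that
\begin{gather*}
f=0\text{ on }(-\infty,0],\qquad f=1\text{ on }[3,\infty),\qquad0\le f'\le\tfrac12,\\
\psi=0\text{ on }(-\infty,1],\qquad\psi'''\ge0,\qquad\psi(2)=1.
\end{gather*}
Then $0\le\psi'(u)\le u\psi''(u)$ for $u\ge0$. Let $\eps\in(0,1]$ and $n\ge2$. On $Y:=\R\times\mathbb S^n$, let $\mm$ be the product of the standard Gaussian measure and the normalised round volume. Let $F$ be the Finsler metric whose unit ball at a point with first coordinate $t$ is
\[
\big\{(\tau,w):\ \tau^2+\eps^2|w|^2+\psi\big(f(t)|w|\big)\le1\big\},
\]
where $|w|$ is the round norm. The defining function is smooth, and it is even and strongly convex in $(\tau,w)$. Thus $F$ is smooth and reversible. It is complete, because $F^2\ge\tau^2+\eps^2|w|^2$.

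We claim that ${\rm Ric}_\infty\ge1$ when $n$ is large in terms of $\eps$. Let $v=(\tau,w)$ be a unit vector. If $f(t)|w|<1$, then near $v$ the metric is the Riemannian product of $\R$ and a sphere of radius $\eps$. Hence
\[
{\rm Ric}_\infty(v)=\tau^2+(n-1)|w|^2\ge1.
\]
In Steps 2 and 3 we assume that $f(t)|w|\ge1$. In particular $|w|\ge1$.

\textsc{Step 2.} Let $\Sigma=\R\times\mathbb S^1$, where $\mathbb S^1$ is the great circle tangent to $w$. This is the fixed point set of an isometric action of $O(n-1)$. So $\Sigma$ is totally geodesic, and we can write $\gamma=(t,\phi)$ with $\phi$ the angle on $\mathbb S^1$. Near time $0$, put $\tau:=\dot t$, $a:=\dot\phi>0$ and $u:=f(t)a$. We claim that
\begin{equation}\label{eq:acc}
|\dot a|\le a^2\quad\text{ at time }0.
\end{equation}
By rotational invariance, the momentum
\[
m_0:=\frac{\partial F}{\partial a}=\frac{2\eps^2a+f\psi'(u)}{2\tau^2+2\eps^2a^2+u\psi'(u)}
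\]
is constant along $\gamma$. Note that $c:=m_0a\in[0,1]$. Since $\gamma$ has unit speed, we can eliminate $\tau$ and obtain
\[
2\eps^2a+f\psi'(u)=m_0\big(2-2\psi(u)+u\psi'(u)\big).
\]
Differentiate along $\gamma$, multiply by $a$, and substitute $\dot u=a\dot f+f\dot a$. This gives
\[
(2\eps^2a+fP)\,\dot a=-a\dot f\,\big(\psi'(u)+P\big),\qquad P:=(1-c)u\psi''(u)+c\psi'(u)\ge\psi'(u).
\]
As $|\dot f|=|f'\tau|\le1/2$, we get $|\dot a|\le a/f=a^2/u$. Since $u\ge1$ at time $0$, \eqref{eq:acc} follows.

\textsc{Step 3.} Along $\gamma$ write $TY=T\Sigma\oplus\mathcal N$, where $\mathcal N\cong\R^{n-1}$ is the orthogonal complement in $\R^{n+1}$ of the plane of $\mathbb S^1$. The $O(n-1)$-symmetry has the following consequences. The splitting is $g$-orthogonal and is preserved by $\mathsf D$ and $\mathsf R$. On $\mathcal N$, the tensor $g$ is $h^2$ times the Euclidean product for a positive function $h$, and $\mathsf R$ is multiplication by a scalar function $k$. For a fixed unit vector $e\in\mathcal N$, the field $e/h$ is parallel.

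The operators $\mathsf D$ and $\mathsf R$ are determined by the geodesic spray, and $\Sigma$ is totally geodesic. Hence their restrictions to $T\Sigma$ are the corresponding operators of $(\Sigma,F)$. Equip $\Sigma$ with the measure $e^{-t^2/2}\d t\d\phi$. Then $U=U^\Sigma+(n-1)\log h$ up to a constant, and therefore
\begin{equation}\label{eq:split}
{\rm Ric}_\infty(v)={\rm Ric}^\Sigma_\infty(v)+(n-1)\big(k+(\log h)''\big)(0).
\end{equation}
In this step, primes also denote derivatives along $\gamma$. The function ${\rm Ric}^\Sigma_\infty$ does not depend on $n$. It is continuous on the unit tangent bundle and invariant under rotations. For $t\notin[0,3]$ it equals $\tau^2$, because $F$ is there locally independent of $(t,\phi)$. Thus ${\rm Ric}^\Sigma_\infty\ge-C_\eps$ for some constant $C_\eps$.

For every $\phi_0$, the field $\sin(\phi-\phi_0)e$ is the restriction of a Killing field, and hence is a Jacobi field. So $y:=h\sin(\phi-\phi_0)$ satisfies $y''+ky=0$. Since $a>0$, we can choose $\phi_0$ with $y(0)>0$ and $y'(0)=0$. At time $0$ we then have $k=-(\log y)''$. With $\zeta:=\cot(\phi(0)-\phi_0)$, \eqref{eq:acc} gives
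\[
k+(\log h)''=-\big(\log\sin(\phi-\phi_0)\big)''=a^2(1+\zeta^2)-\dot a\zeta\ge a^2(1+\zeta^2-|\zeta|)\ge\tfrac34.
\]
By \eqref{eq:split}, ${\rm Ric}_\infty(v)\ge\frac34(n-1)-C_\eps$. This is at least $1$ for $n\ge n(\eps)$, which proves the claim of Step 1.

\textsc{Step 4.} Let $(X_i,d_i,\mm_i)$ be the $\CD(1,\infty)$ space obtained with $\eps=1/i$ and $n=n_i\ge\max\{i,n(1/i)\}$. Choose $p_i\in\{0\}\times\mathbb S^{n_i}$. If $\pi/i\le r/2$, then $B(p_i,r)$ contains $(-r/2,0]\times\mathbb S^{n_i}$. Hence $\inf_i\mm_i(B(p_i,r))>0$ for all $r>0$, and $p_\omega\in\spt(\mm_\omega)$ by (U2).

The slab $S_i:=[5,6]\times\mathbb S^{n_i}$ lies in $B(p_i,10)$, and its measure is positive and independent of $i$. We have $F\ge|\tau|$ everywhere, and $F\ge|w|/2$ on $\{t\ge3\}$. Therefore any ball of radius $1/2$ that meets $S_i$ lies in $\{t>4\}$ and projects into a spherical cap of radius $1$. The normalised volume of such a cap tends to $0$ as $n_i\to\infty$. For every fixed $M$, the measure of the part of $S_i$ covered by $M$ balls of radius $1/2$ thus tends to $0$, uniformly in the choice of the balls.

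Consequently \eqref{eq:TB} fails along every subsequence, and also along $\omega$. By Theorem \ref{thm:PS}, no subsequence converges, and $\mm_\omega$ is not concentrated on its support.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGMR} {\sc L.~Ambrosio, N.~Gigli, A.~Mondino, and T.~Rajala}, {\em Riemannian Ricci curvature lower bounds in metric measure spaces with $\sigma$-finite measure}, Trans. Amer. Math. Soc., 367 (2015), pp.~4661--4701.
\bibitem{AGSinv} {\sc L.~Ambrosio, N.~Gigli, and G.~Savar\'e}, {\em Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below}, Invent. Math., 195 (2014), pp.~289--391.
\bibitem{AGSduke} {\sc L.~Ambrosio, N.~Gigli, and G.~Savar\'e}, {\em Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J., 163 (2014), pp.~1405--1490.
\bibitem{AGSbe} {\sc L.~Ambrosio, N.~Gigli, and G.~Savar\'e}, {\em Bakry--\'Emery curvature-dimension condition and Riemannian Ricci curvature bounds}, Ann. Probab., 43 (2015), pp.~339--404.
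\bibitem{BGL} {\sc D.~Bakry, I.~Gentil, and M.~Ledoux}, {\em Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.
\bibitem{Bamler} {\sc R.~H. Bamler}, {\em Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.
\bibitem{BoGL} {\sc S.~G. Bobkov, I.~Gentil, and M.~Ledoux}, {\em Hypercontractivity of Hamilton--Jacobi equations}, J. Math. Pures Appl., 80 (2001), pp.~669--696.
\bibitem{DGW} {\sc H.~Djellout, A.~Guillin, and L.~Wu}, {\em Transportation cost-information inequalities and applications to random dynamical systems and diffusions}, Ann. Probab., 32 (2004), pp.~2702--2732.
\bibitem{Elek} {\sc G.~Elek}, {\em Samplings and observables. Invariants of metric measure spaces}, arXiv:1205.6936.
\bibitem{GMS} {\sc N.~Gigli, A.~Mondino, and G.~Savar\'e}, {\em Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows}, Proc. Lond. Math. Soc., 111 (2015), pp.~1071--1129.
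\bibitem{GSV} {\sc N.~Gigli, K.~Suzuki, and S.~Vincini}, {\em Pyramids and extended metric measure spaces}, arXiv:2607.26626.
\bibitem{Gray} {\sc R.~M. Gray}, {\em Entropy and Information Theory}, second ed., Springer, 2011.
\bibitem{GPW} {\sc A.~Greven, P.~Pfaffelhuber, and A.~Winter}, {\em Convergence in distribution of random metric measure spaces ($\Lambda$-coalescent measure trees)}, Probab. Theory Related Fields, 145 (2009), pp.~285--322.
\bibitem{Gromov} {\sc M.~Gromov}, {\em Metric Structures for Riemannian and Non-Riemannian Spaces}, Birkh\"auser, 2007.
\bibitem{KL} {\sc J.~Kuelbs and W.~V. Li}, {\em Metric entropy and the small ball problem for Gaussian measures}, J. Funct. Anal., 116 (1993), pp.~133--157.
\bibitem{Kuwada} {\sc K.~Kuwada}, {\em Duality on gradient estimates and Wasserstein controls}, J. Funct. Anal., 258 (2010), pp.~3758--3774.
\bibitem{LV} {\sc J.~Lott and C.~Villani}, {\em Ricci curvature for metric-measure spaces via optimal transport}, Ann. of Math., 169 (2009), pp.~903--991.
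\bibitem{Mag} {\sc M.~Magnabosco}, {\em Examples of $\CD(0,N)$ spaces with non-constant dimension}, arXiv:2310.05738.
\bibitem{Marton} {\sc K.~Marton}, {\em Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration}, Ann. Probab., 24 (1996), pp.~857--866.
\bibitem{MS} {\sc M.~Muratori and G.~Savar\'e}, {\em Gradient flows and Evolution Variational Inequalities in metric spaces. I: Structural properties}, J. Funct. Anal., 278 (2020), 108347.
\bibitem{Ohta} {\sc S.~Ohta}, {\em Finsler interpolation inequalities}, Calc. Var. Partial Differential Equations, 36 (2009), pp.~211--249.
\bibitem{OhtaBook} {\sc S.~Ohta}, {\em Comparison Finsler Geometry}, Springer, 2021.
\bibitem{OV} {\sc F.~Otto and C.~Villani}, {\em Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality}, J. Funct. Anal., 173 (2000), pp.~361--400.
\bibitem{PS} {\sc E.~Pasqualetto and T.~Schultz}, {\em Ultralimits of pointed metric measure spaces}, arXiv:2102.11365.
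\bibitem{Savare} {\sc G.~Savar\'e}, {\em Self-improvement of the Bakry--\'Emery condition and Wasserstein contraction of the heat flow in $\RCD(K,\infty)$ metric measure spaces}, Discrete Contin. Dyn. Syst., 34 (2014), pp.~1641--1661.
\bibitem{Sturm} {\sc K.-T. Sturm}, {\em On the geometry of metric measure spaces. I, II}, Acta Math., 196 (2006), pp.~65--131 and 133--177.
\bibitem{Villani} {\sc C.~Villani}, {\em Optimal Transport: Old and New}, Springer, 2009.
\bibitem{Warren} {\sc A.~Warren}, {\em Ultralimits of Wasserstein spaces and metric measure spaces with Ricci curvature bounded from below}, arXiv:2303.04294.
\end{thebibliography}
\end{document}
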